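\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{New Physics with Neutrino Telescopes for an Arbitrary Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Absorption in the Earth measures the neutrino-nucleon cross section, but once regeneration and energy resolution are included, the existing observables and fits need a model of the incident flux. We construct a ratio of two sums over upward-going events that needs none. For a scale-invariant energy response and cross sections that are finite sums of powers of the energy, the spectrum cancels exactly. For other cross sections we bound the remainder. For contained events we find all event sums with this property and show that the best one attains the Cram\'er--Rao bound. In an Earth-skimming benchmark with $N$ events and 30\% resolution, the relative error on the cross section is at most $1.11/\sqrt N$, while no unbiased fit can go below $0.93/\sqrt N$ even if it is given the true spectral shape.
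\end{abstract}

\maketitle

\section{Introduction}

Cosmic accelerators send us neutrinos far more energetic than those of any laboratory beam. Their collisions with the nucleons of the Earth test the standard model (SM) at very short distances. The drawback is that the beam is unknown. Its intensity, spectrum and composition have to be inferred from the same events that are used to look for new physics.

The way around this is to compare directions that cross different amounts of matter \cite{early}. Reynoso and Sampayo \cite{rs} proposed the median nadir angle $\alpha(E)$ of the upward-going events. The flux drops out of $\alpha(E)$ if regeneration is neglected and the true energy of each event is known. Otherwise it does not, because neutrinos of many initial energies contribute to each measured energy \cite{transport,naumov}.

Present measurements \cite{measured,hajjar,ic26} include these effects by fitting a parametrized flux. The latest, by IceCube \cite{ic26}, reaches a precision better than 10\% below 200 TeV. It describes the astrophysical flux by an isotropic broken power law, with a separate $E^{-2}$ component above 1 PeV. At ultrahigh energies, where the spectrum is unknown, the closest work to ours is that of Esteban, Prohira and Beacom \cite{epb}, who marginalize over a power law and neglect regeneration, and that of Valera and collaborators \cite{valera}, who use flux models or flexible parametrizations. None of these methods comes with a guarantee for fluxes outside the chosen family.

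In this article we remove the flux model altogether, keeping regeneration, energy resolution and a threshold in measured energy. We also prove that this costs little statistical precision. Three of our tools are borrowed from other fields: modulating functions, which eliminate the initial condition of a differential equation \cite{shinbrot}; corrected scores for Gaussian measurement errors \cite{corrected}; and the cross relation of blind channel identification \cite{xu}. To our knowledge the resulting sum rule, its completeness and the bounds on its precision are new. All results are analytic, and no data are analyzed.

\section{Observing new physics without a flux model}

Let $\theta$ be the nadir angle, $\mu=\cos\theta\in[0,1]$, and $\tau(\mu)$ the number of nucleons per unit area along the chord. The function $\tau$ is known, increasing and absolutely continuous, with $\tau(0)=0$. We begin, like Ref.~\cite{rs}, with one neutrino species, an isotropic flux and exact directions. These three assumptions are relaxed at the end of the section. The flux obeys \cite{transport}
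\begin{equation}\label{transport}
\frac{\partial\Phi(E,\tau)}{\partial\tau}=-\sigma_{\rm tot}(E)\Phi(E,\tau)
+\int_0^1\frac{dy}{1-y}\,\frac{d\sigma_{\rm NC}}{dy}\Big(\frac{E}{1-y},y\Big)\,
\Phi\Big(\frac{E}{1-y},\tau\Big),
\end{equation}
with $\Phi(E,0)=\phi_0(E)$. Any $\phi_0\ge0$ is allowed, including spectral lines, provided the expectation values below converge absolutely.

The expected number of events in $dE\,d\mu$ is $g(\mu)A(E)\Phi(E,\tau(\mu))\,dE\,d\mu$. Here $g>0$ is the angular exposure, and the acceptance $A>0$ is nondecreasing and includes the detection cross section. The measured energy is
\begin{equation}\label{response}
\hat E=E\,\xi\,e^{\delta n}.
\end{equation}
The visible fraction $\xi\in(0,1]$ has an arbitrary distribution, the same for all energies and directions. The variable $n$ is an independent standard Gaussian, and $\delta\ge0$ is the resolution. We call the events contained if $\xi=1$. We fix a threshold $E_0$, write $x=\ln(E/E_0)$ and $z=\ln(\hat E/E_0)$, and use only events with $z\ge0$.

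For a function $W(x)$ define $\langle W\rangle_\tau=\int dE\,A(E)\Phi(E,\tau)W(x)$. Multiplying Eq.~(\ref{transport}) by $AW$, integrating, and substituting $E\to(1-y)E$ in the last term, we get
\begin{gather}
\frac{d}{d\tau}\langle W\rangle_\tau=-\langle DW\rangle_\tau,\label{adjoint}\\
DW(x)=a(x)W(x)+\int_0^1dy\,k(x,y)\big[W(x)-W(x+\ln(1-y))\big],\label{D}
\end{gather}
where
\begin{equation}\label{ak}
k=\frac{d\sigma_{\rm NC}}{dy}\,\frac{A((1-y)E)}{A(E)},\qquad
a=\sigma_{\rm tot}-\int_0^1k\,dy\ \ge\ \sigma_{\rm CC}.
\end{equation}
For an incident line at $x_0$ only $x\le x_0$ is populated. The cross sections are bounded there, so $D$ is a bounded operator and $\langle W\rangle_\tau\propto(e^{-\tau D}W)(x_0)$. A general flux is a superposition of lines.

We represent the model under test, normally the SM, by a finite sum of powers,
\begin{equation}\label{powers}
a=\sum_j a_je^{\beta_jx},\qquad k=\sum_jk_j(y)e^{\beta_jx},\qquad\beta_j\ge0,
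\end{equation}
with integrable $k_j$. Individual terms may have either sign. Then $D=\sum_je^{\beta_jx}C_j$, where $C_j$ is the operator (\ref{D}) built from $a_j$ and $k_j$. The error made in adopting this form is bounded below.

A weight $w(z)$ assigned to an event of true energy $x$ has mean $Rw(x)=\E\,w(x+\ln\xi+\delta n)$. We introduce
\begin{equation}
\begin{gathered}
Gw(z)=\E\,w(z+\delta n),\qquad P_\beta w(z)=\E\big[\xi^\beta w(z+\ln\xi)\big],\\
S_\beta w(z)=e^{\beta^2\delta^2/2}\,w(z+\beta\delta^2),
\end{gathered}
\end{equation}
so that $R=GP_0$. These operators and the $C_j$ are convolutions, and therefore commute. Completing the square in the Gaussian integral gives
\begin{equation}\label{tilt}
R\big[e^{\beta z}w\big]=e^{\beta x}\,GS_\beta P_\beta w .
\end{equation}
With $\Theta$ the unit step, we now define two energy weights,
\begin{equation}\label{uv}
u=\Big(\prod_jP_{\beta_j}\Big)\Theta,\qquad
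v=\sum_je^{\beta_jz}\,S_{\beta_j}^{-1}C_jP_0\Big(\prod_{l\ne j}P_{\beta_l}\Big)\Theta .
\end{equation}
No deconvolution is involved, since the only inverse is that of a shift. Every operator in Eq.~(\ref{uv}) samples its argument at equal or lower values of $z$, so $u$ and $v$ vanish below the threshold. Also, $u$ is nondecreasing and $0\le u\le1$. By Eq.~(\ref{tilt}), applying $R$ to $v$ supplies the factor $P_{\beta_j}$ that is missing from each term:
\begin{equation}\label{key}
Rv=\sum_je^{\beta_jx}C_j\,GP_0\,u=DU,\qquad U\equiv Ru .
\end{equation}

Let $f(\mu)\ge0$ be a nonzero Lipschitz function with $f(0)=f(1)=0$. From the events $(z_i,\mu_i)$ we form
\begin{equation}\label{XY}
X=\sum_i\frac{f'(\mu_i)}{g(\mu_i)}\,u(z_i),\qquad
Y=\sum_i\frac{f(\mu_i)\tau'(\mu_i)}{g(\mu_i)}\,v(z_i).
\end{equation}
Our observable is $\kappa(E_0)=\E X/\E Y$, which is measured by $X/Y$. For contained events with $g=1$ and $f=\min(\mu,1-\mu)$, $X$ is just the number of events with $\theta>\pi/3$ minus the number with $\theta<\pi/3$.

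An integration by parts, followed by Eqs.~(\ref{adjoint}) and (\ref{key}), gives the sum rule
\begin{equation}\label{sumrule}
\E X=\int_0^1d\mu\,f'\,\langle U\rangle_{\tau(\mu)}
=\int_0^1d\mu\,f\tau'\,\langle DU\rangle_{\tau(\mu)}
=\int_0^1d\mu\,f\tau'\,\langle Rv\rangle_{\tau(\mu)}=\E Y .
\end{equation}
If the true cross sections are a constant multiple of the assumed ones, the second equality acquires that factor. This proves our main result. \emph{For every incident spectrum, $\kappa=1$ in the model under test. If all cross sections are rescaled by a common factor, $\kappa$ equals that factor.}

Suppose next that the true operator is some $D^*$, with coefficients $a^*$ and $k^*$ that need not be sums of powers. The same steps give
\begin{equation}\label{average}
\kappa=\frac{\int d\mu\,f\tau'\,\langle r\,DU\rangle_{\tau(\mu)}}{\int d\mu\,f\tau'\,\langle DU\rangle_{\tau(\mu)}},
\qquad r(x)=\frac{D^*U(x)}{DU(x)} .
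\end{equation}
Since $U$ is nonnegative and nondecreasing, the bracket in Eq.~(\ref{D}) lies between $0$ and $U(x)$. Hence
\begin{equation}\label{bias}
aU\le DU\le\sigma_{\rm tot}U,\qquad
|r-1|\le\frac{|a^*-a|+\int|k^*-k|\,dy}{a}.
\end{equation}
Thus \emph{$\kappa$ is an average, with nonnegative weights, of a function $r(x)$ that does not depend on the flux.} If the last ratio in Eq.~(\ref{bias}) is below 1\% at the energies that contribute, no spectrum can move $\kappa$ by more than 1\%. On a bounded interval of $x$ where $a^*$ and $k^*(x,\cdot)\in L^1$ are continuous, the Weierstrass theorem in the variable $e^{\beta x}$ lets us make that ratio as small as we wish.

For contained events and $\delta>0$ we can find all such sum rules. In this case $R=G$, and Eq.~(\ref{tilt}) shows that
\begin{equation}
\tilde D=\sum_je^{\beta_jz}S_{\beta_j}^{-1}C_j\qquad\text{satisfies}\qquad G\tilde D=DG .
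\end{equation}
Call a weight $h(z,\mu)$ admissible if it vanishes for $z<0$ and $\int d\mu\,g\,G|h|(x,\mu)$ is finite for all $x$. \emph{For admissible $h$, the sum $\sum_ih(z_i,\mu_i)$ has zero mean for every flux if and only if}
\begin{equation}\label{complete}
g\,h=\partial_\mu w-\tau'\tilde Dw,\qquad w(z,0)=w(z,1)=0,
\end{equation}
\emph{for some $w(z,\mu)$ that vanishes for $z<0$.} The difference $X-Y$ corresponds to $w=fu$.

To prove this, we use the norms $\|w\|_{x_1}=\sup_{x\le x_1}G|w|(x)$, in which the $\mu$ derivative is understood. If $w$ vanishes for $z<0$, comparing the Gaussian kernels gives $\|w\|_{x_1}\le e^{x_1^2/2\delta^2}G|w|(x_1)$, so $gh$ is integrable in each norm. Equation~(\ref{tilt}) gives
\begin{equation}
\|\tilde Dw\|_{x_1}\le\sum_je^{\beta_jx_1}\Big(|a_j|+2\int|k_j|\,dy\Big)\|w\|_{x_1}.
\end{equation}
The differential equation in (\ref{complete}), with the single condition $w(z,1)=0$, therefore has the unique solution
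\begin{equation}
w(\cdot,\mu)=-\int_\mu^1d\mu_1\,g(\mu_1)\,e^{-[\tau(\mu_1)-\tau(\mu)]\tilde D}\,h(\cdot,\mu_1).
\end{equation}
For a line at $x_0$, the mean of $\sum_ih$ is proportional to
\begin{equation}\label{H}
H(x_0)=\int_0^1d\mu\,g\,\big(e^{-\tau D}Gh\big)(x_0,\mu)=-Gw(x_0,0).
\end{equation}
Up to a nonvanishing factor, this is the Laplace transform of $e^{-z^2/2\delta^2}w(z,0)$, and it is analytic in $x_0$. It vanishes for all $x_0$, or for almost all, exactly when $w(z,0)=0$ almost everywhere. This completes the proof.

We now relax the three initial assumptions, one at a time. First, consider $d$ species with unrelated spectra and $d$ event classes with a common $\delta$. The weights become vectors. Each $P_\beta$ becomes a matrix that includes the probability for each species to appear in each class. Each $C_j$ becomes a matrix that includes regeneration through prompt tau decays. The entries are commuting convolutions, so $P\,{\rm adj}P=\det P$. Provided the determinants are nonzero, we take, for any constant vector $\mathbf e$,
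\begin{equation}
\begin{split}
u&=\Big(\prod_j\det P_{\beta_j}\Big)\Theta\,\mathbf e,\\
v&=\sum_je^{\beta_jz}S_{\beta_j}^{-1}({\rm adj}P_{\beta_j})\,C_jP_0\Big(\prod_{l\ne j}\det P_{\beta_l}\Big)\Theta\,\mathbf e .
\end{split}
\end{equation}
Equations~(\ref{key}) and (\ref{sumrule}) follow as before, for any flavor composition, although the positivity used in Eq.~(\ref{bias}) may be lost. Unresolved species with the same response, such as $\nu$ and $\bar\nu$ in contained events, can instead be included in the average (\ref{average}), each with its own $r(x)$.

Second, away from the poles a fixed celestial direction sweeps an interval of $\mu$ every day \cite{rotation}. For each direction, let $g(\mu)$ be its exposure per unit $\mu$ below the horizon, and let $f$ vanish at the ends of that range. Equation~(\ref{sumrule}) then holds direction by direction, and hence for \emph{any steady sky, with a different spectrum at every point}. At the South Pole the interval shrinks to a point and this option is lost.

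Third, consider nearly horizontal events in a uniform medium, so that $g=1$ and $\tau=\tau_1\max(\mu,0)$, with $\mu$ ranging over the real line. Let the measured $\mu$ have an additive error, independent of everything else. We evaluate Eq.~(\ref{XY}) at the measured values, with $\tau'=\tau_1$ and $f$ of compact support. If $\bar f$ denotes $f$ averaged over the error, the same integration by parts gives
\begin{equation}
\E X-\E Y=-\tau_1\langle DU\rangle_0\int_{-\infty}^0\bar f\,d\mu .
\end{equation}
The sum rule thus stays exact under one linear condition on $f$, which can be met by giving $f$ a negative lobe near the horizon.

\section{Four-fermion interactions}

Equation~(\ref{average}) turns any new interaction into a statement about $\kappa$. At fixed acceptance, an additional absorption or scattering channel can only increase $r$. More generally, Eqs.~(\ref{ak}) and (\ref{bias}) give
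\begin{equation}\label{bracket}
\frac{\sigma^*_{\rm CC}}{\sigma_{\rm tot}}\le r\le\frac{\sigma^*_{\rm tot}}{\sigma_{\rm CC}},
\end{equation}
whatever the new inelasticity distribution may be.

As an example we take contained events and the contact interactions \cite{peskin} used in Ref.~\cite{rs}, with scale $\Lambda$ and signs $\eta_{LL}$ and $\eta_{LR}$. Their charged-current cross section is
\begin{equation}
\frac{d\sigma^*_{\rm CC}}{dx_Bdy}=\frac{G_F^2s\,x_B}{\pi(1+Q^2/M_W^2)^2}
\Big\{g_L^2\big[{\cal Q}+(1-y)^2\bar{\cal Q}\big]+g_R^2\big[\bar{\cal Q}+(1-y)^2{\cal Q}\big]\Big\}.
\end{equation}
Here ${\cal Q}$ and $\bar{\cal Q}$ are the isoscalar parton densities, $g_L=1-\eta_{LL}c$, $g_R=-\eta_{LR}c$, and $c=4\pi(Q^2+M_W^2)/(g_W^2\Lambda^2)$, with $g_W$ the weak coupling. For $\eta_{LL}=\eta_{LR}=-1$ we have $g_L^2\ge1+c^2$ and $g_R^2=c^2$. Using $(G_FM_W^2/g_W^2)^2=1/32$, we obtain
\begin{equation}
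\sigma^*_{\rm CC}\ge\sigma_{\rm CC}+\frac{2\pi s\,{\cal P}}{3\Lambda^4},\qquad
{\cal P}=\frac34\int dx_B\,dy\,x_B({\cal Q}+\bar{\cal Q})\big[1+(1-y)^2\big].
\end{equation}
The number ${\cal P}$ is about half the momentum fraction carried by quarks, roughly $1/4$.

For the SM we use the fits of Ref.~\cite{gandhi}, quoted as accurate to 10\% between $10^7$ and $10^{12}$ GeV:
\begin{equation}\label{gqrs}
\sigma_{\rm tot}=7.84\times10^{-36}\,{\rm cm}^2\Big(\frac{E}{\rm GeV}\Big)^{\beta},\quad
\beta=0.363,\quad m\equiv\frac{\sigma_{\rm CC}}{\sigma_{\rm tot}}=\frac{5.53}{7.84}.
\end{equation}
Equation~(\ref{bracket}) then gives
\begin{equation}
r\gtrsim0.7+1.4\Big(\frac{\rm TeV}{\Lambda}\Big)^4\Big(\frac{E}{10^7\,{\rm GeV}}\Big)^{0.637}.
\end{equation}
This is only an illustration. The contact description fails at partonic energies above $\Lambda$, and we claim no improvement on collider limits.

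\section{Results}

We now turn to the statistical error, first in general and then in closed form. Let $\lambda(z,\mu)$ be the expected density of events at $\kappa=1$, let $N=\int\lambda$, and write $(h_1,h_2)=\int\lambda h_1h_2\,dz\,d\mu$. Let $\ell=\partial_\kappa\ln\lambda$ be the score for a common rescaling of the cross sections, and assume that $(\ell,\ell)$ is finite. For Poisson events, a sum $\sum_ih$ with zero mean at $\kappa=1$ has variance $(h,h)$, and its mean has slope $(h,\ell)$ in $\kappa$. Its large-$N$ error is therefore
\begin{equation}\label{error}
(\Delta\kappa)^2=\frac{(h,h)}{(h,\ell)^2}.
\end{equation}
For $X-Y$ the slope is $\E Y>0$. To keep $(h,h)$ finite, $f$ should vanish on chords tangent to a density jump, where $\tau'$ has an inverse square-root singularity.

\emph{For contained events with $\delta>0$ and a positive true flux, the best weight of the form (\ref{complete}) attains the Cram\'er--Rao bound for an unknown spectrum.} We use the standard projection of the score \cite{bickel}. A deformation $\phi_0\to[1+\epsilon b(x)]\phi_0$ with bounded $b$ has a bounded score $\ell_b$. Let $\ell_\perp$ be the component of $\ell$ orthogonal to all the $\ell_b$. Along the family $\epsilon=1-\kappa$, an estimator that is unbiased for all fluxes has variance at least $1/(\ell-\ell_b,\ell-\ell_b)$. The supremum over $b$ is $1/(\ell_\perp,\ell_\perp)$, and this is the value of Eq.~(\ref{error}) at $h=\ell_\perp$.

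It remains to show that $\ell_\perp$ has the form (\ref{complete}). The unscattered neutrinos with $-1\le x\le0$ alone give $\lambda\ge{\rm const}\times g\,e^{-(z+1)^2/2\delta^2}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Big(\int d\mu\,g\,G|\ell_\perp|\Big)^2\le{\rm const}\times(\ell_\perp,\ell_\perp)\int g\,d\mu\int_0^\infty dz\,e^{-(z-x)^2/\delta^2+(z+1)^2/2\delta^2}<\infty,
\end{equation}
so $\ell_\perp$ is admissible. Orthogonality to every $\ell_b$ means that the function $H$ of Eq.~(\ref{H}) vanishes almost everywhere, and Eq.~(\ref{complete}) follows. The optimal weight depends on the true flux, but computing it from a wrong guess only increases the variance. The sum rule still holds.

To obtain numbers we use a benchmark for ultrahigh energies. It consists of contained events, $g=1$, $A\propto\sigma_{\rm CC}$, the power law $\sigma_{\rm tot}=\sigma_0e^{\beta x}$ of Eq.~(\ref{gqrs}) at all energies, and $d\sigma_{\rm NC}/dy=\sigma_{\rm tot}\,\omega(y)$. The shape of $\omega\ge0$ is arbitrary, with $\int\omega\,dy=1-m$. We take a uniform medium, $\tau=\tau_1\mu$, in the Earth-skimming limit $\sigma_0\tau_1\to\infty$, where the exposure is uniform in $\tau\in(0,\infty)$. With $f=\min(\mu,1-\mu)$ the observable reduces to
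\begin{gather}
\frac XY=\frac{\text{number of events with }\hat E\ge E_0}{e^{-\beta^2\delta^2/2}\sum_i\sigma_{\rm tot}(\hat E_i)\,\tau_i\,B(z_i-\beta\delta^2)},\label{simple}\\
B(z)=\Theta(z)-\int_0^1dy\,\omega(y)(1-y)^\beta\,\Theta\big(z+\ln(1-y)\big).
\end{gather}
This formula is valid for any spectrum. Only to evaluate its error do we suppose that $\phi_0\propto E^{-\gamma}$, with $\gamma\ge2$.

By scaling, $\Phi=\phi_0\,p(T)$ with $T=\sigma_{\rm tot}(E)\tau$, and Eq.~(\ref{transport}) becomes
\begin{equation}\label{profile}
p'(T)=-p(T)+\int_0^1dy\,\omega(y)(1-y)^{\gamma-1-\beta}\,p\big(T(1-y)^{-\beta}\big).
\end{equation}
Define $\psi_l=1-\int\omega(y)(1-y)^{\gamma-1+l\beta}dy$. For $l\ge-1$ these numbers lie in $[m,1]$ and increase with $l$. The function $-\partial_\tau\Phi$ is the solution of Eq.~(\ref{transport}) for the positive initial flux $\psi_{-1}\sigma_{\rm tot}\phi_0$, so $p$ is decreasing. The integral in Eq.~(\ref{profile}) is then at most $(1-m)p(T)$, and
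\begin{equation}\label{q}
m\le q(T)\equiv-p'/p\le1 .
\end{equation}
Multiplying Eq.~(\ref{profile}) by $T^l$ and integrating gives $\psi_l\int T^lp\,dT=l\int T^{l-1}p\,dT$ for $l\ge1$, a recursion familiar from exponential functionals of L\'evy processes \cite{bertoin}. With a bar denoting the average per event,
\begin{equation}\label{moments}
\overline T=\frac1{\psi_1},\qquad\overline{T^2}=\frac2{\psi_1\psi_2}.
\end{equation}

The events are distributed as $e^{-(\gamma-1)x}e^{-n^2/2}p(T)\,dx\,dn\,dT$. Substituting $x=z-\delta n$ shows that $z$, $n$ and $T$ are independent among the selected events. The variable $z$ is exponential with rate $\gamma-1$, and $n$ is Gaussian with unit variance and mean $(\gamma-1)\delta$. This shift is one source of the flux dependence of $\alpha$. Even without regeneration it gives $\cos\alpha(\hat E)\propto e^{\beta(\gamma-1)\delta^2}$, a change of 19\% per unit of $\gamma$ for $\delta=0.7$.

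Each event contributes $\tau v=T\,e^{\beta\delta n-\beta^2\delta^2/2}B(z-\beta\delta^2)$ to $Y$. Since $\overline{B(z)}=\psi_1$, we find
\begin{equation}
\overline{\tau v}=1,\qquad
\overline{(\tau v)^2}=\frac{2\,\overline{B(z)^2}}{\psi_1\psi_2}\,e^{\beta(\gamma-1+\beta)\delta^2}.
\end{equation}
The first relation checks the sum rule. For the second, $m\le B\le1$ above threshold implies $B^2\le(1+m)B-m$. Moreover, for every $\psi$,
\begin{equation}\label{K}
(1+m)\psi-m\le K\psi^2,\qquad K=\frac{(1+m)^2}{4m}\simeq1.0308 .
\end{equation}
Hence $\overline{B^2}\le K\psi_1^2\le K\psi_1\psi_2$, and Eq.~(\ref{error}) gives
\begin{equation}\label{upper}
N(\Delta\kappa)^2=\overline{(1-\tau v)^2}\le2K\,e^{\beta(\gamma-1+\beta)\delta^2}-1 .
\end{equation}
Table~\ref{tab} lists values of this bound. For orientation, Ref.~\cite{ic26} quotes resolutions of 8\% for cascades and 26\% for starting tracks.

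\begin{table}
\caption{\label{tab}Upper bound (\ref{upper}) on $\sqrt N\Delta\kappa$, rounded upward. By Eq.~(\ref{lower}), no unbiased estimator goes below 0.93.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\delta$ & $\gamma=2$ & $\gamma=2.5$ & $\gamma=3$\\
\hline
0.1 & 1.04 & 1.04 & 1.04\\
0.3 & 1.08 & 1.10 & 1.11\\
0.5 & 1.16 & 1.21 & 1.25\\
0.7 & 1.28 & 1.37 & 1.47\\
\end{tabular}
\end{ruledtabular}
\end{table}

We first compare with $\alpha$, in the approximation $m=1$, $\delta=0$ of Ref.~\cite{rs}. There $T$ is exponential. Its sample median has limit $\ln2$ and asymptotic variance $1/N$, so $\alpha$ gives $\Delta\kappa=1/(\sqrt N\ln2)\simeq1.44/\sqrt N$. Equation~(\ref{upper}) gives $1/\sqrt N$, the same precision with 48\% of the events.

We next compare with likelihood fits to the same events. We grant the fit the exact spectral shape and the true energy of every event, and leave only the flux normalization free. The number of events and their energies then carry no information on $\kappa$, and $T$ has density proportional to $\kappa\,p(\kappa T)$. The Fisher information per event is $I=\overline{(1-Tq)^2}$. Integration by parts gives $\overline{Tq}=1$ and $\overline{T^2q}=2\overline T$, and Eq.~(\ref{q}) gives $q^2\le(1+m)q-m$. With Eqs.~(\ref{moments}) and (\ref{K}),
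\begin{equation}
I=\overline{T^2q^2}-1\le\frac{2[(1+m)\psi_2-m]}{\psi_1\psi_2}-1\le2K\,\frac{\psi_2}{\psi_1}-1 .
\end{equation}
For $0<t\le1$ and $\rho>0$ we have $t^\rho(1-t^\beta)\le\beta t^\rho\ln(1/t)\le\beta/(e\rho)$. Taking $t=1-y$ and $\rho=\gamma-1+\beta\ge1.363$ gives $\psi_2-\psi_1\le0.0289$, and so $\psi_2/\psi_1\le1.041$. It follows that $I\le1.15$, and every unbiased estimator has
\begin{equation}\label{lower}
\Delta\kappa\ge\frac{0.93}{\sqrt N}.
\end{equation}
\emph{In this benchmark, for $\delta\le0.3$ and $2\le\gamma\le3$, the error of Eq.~(\ref{simple}) is within 20\% of the best that could be achieved with a perfectly known spectral shape.}

Samples at these energies will be small, so we also give a companion observable that needs no large-$N$ approximation. Return to the general one-species setting of Eq.~(\ref{XY}) and suppose that $v\ge0$, as happens when all $a_j$ and $k_j$ are nonnegative. Fix in advance $\kappa_0>0$ and $t>0$ with $tf'/g\le1$, and define
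\begin{equation}
L(\kappa_0)=\prod_i\Big[1-t\,\frac{f'(\mu_i)u(z_i)-\kappa_0f(\mu_i)\tau'(\mu_i)v(z_i)}{g(\mu_i)}\Big].
\end{equation}
Products of this kind are used in statistics to bound means \cite{betting}. Every factor is nonnegative. Summing over the Poisson number of events gives
\begin{equation}
\E L=\exp\big[-t(\kappa-\kappa_0)\,\E Y\big],
\end{equation}
which is at most 1 if $\kappa\ge\kappa_0$. By Markov's inequality, $L\ge20$ then has probability at most 5\%. Observing $L\ge20$ therefore excludes every model with $r(x)\ge\kappa_0$ at 95\% confidence, for any flux and any number of events.

\section{Conclusions}

We have shown that the neutrino-nucleon cross section can be measured by Earth absorption with no assumption on the incident spectrum, in the presence of regeneration, finite energy resolution and a threshold. The observable $\kappa$ replaces the approximate flux independence of the median angle by an exact one. In the Earth-skimming limit, under the approximations used to introduce that angle, it needs less than half as many events. For contained events, the family (\ref{complete}) exhausts the flux-independent sum rules and contains a statistically optimal one. In our benchmark, knowing the spectral shape would reduce the error by less than 20\% at resolutions up to 30\%.

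The guarantee concerns the flux only. It presupposes a known Earth profile, an acceptance that factorizes in energy and direction, and a response of the form (\ref{response}). Conventional atmospheric neutrinos are neither isotropic nor fixed on the sky, so they must be negligible or subtracted. The method is therefore meant for the astrophysical range, and it does not supersede the TeV measurements of Refs.~\cite{hajjar,ic26}. The errors in Table~\ref{tab} refer to one species, one power law and exact directions. We have not evaluated how much they grow with several powers, flavor separation or angular smearing, which will depend on the detector.

\end{document}
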